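\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cont}{\mathcal{I}}
\newcommand{\sep}{\mathfrak{S}}
\newcommand{\primes}{\mathfrak{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\quot}[2]{#1\!:\!#2}

\begin{document}

\title{The continuity ideals of derivations from $L^1(\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each radical weight $\omega$ on $\R^+$ bounded near the origin, every derivation from $L^1(\omega)$ into a Banach bimodule is continuous. Thus an infinite-dimensional Banach algebra which is an integral domain need not admit a discontinuous derivation.
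\end{abstract}

\maketitle

\section{Introduction}

Consider a commutative Banach algebra $A$, a Banach $A$-bimodule $E$, and a \emph{derivation} $D:A\to E$, that is, a linear map with $D(ab)=a\cdot Db+Da\cdot b$. The failure of $D$ to be continuous is measured by its \emph{continuity ideal}
\[
 \cont(D)=\set{a\in A:\ b\mapsto a\cdot Db\ \textrm{is continuous on}\ A}.
\]

Pham \cite{pham} showed that the continuity ideal of a homomorphism from $C_0(\Omega)$ is the intersection of a relatively compact family of prime ideals. He also showed that, under the Continuum Hypothesis and some restrictions on cardinality, all such intersections occur. Our purpose is to apply his analysis to derivations. Here the relevant primes are closed, and it will turn out that many closed primes cannot occur at all.

The connection between derivations and closed prime ideals was found by Bade and Curtis \cite{badecurtis}.

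\begin{theorem}\label{bc}
Let $A$ be a separable, unital, commutative Banach algebra such that:
\begin{enumerate}
\item[(i)] $M^2$ has finite codimension for each maximal ideal $M$;
\item[(ii)] each closed prime ideal is maximal.
\end{enumerate}
Then every derivation from $A$ into a Banach $A$-module is continuous.\qed
\end{theorem}

Condition (i) is necessary, since otherwise there is a discontinuous point derivation. Is (ii) necessary as well? Derivations lift from quotients, so this amounts to asking whether every infinite-dimensional, separable Banach algebra which is an integral domain admits a discontinuous derivation. Dales \cite{dales1973} constructed one on the disc algebra, and Bade and Dales \cite{badedales1} did so on every Banach algebra of power series. Their theorem covers the convolution algebra $L^1(\omega)$ on $\R^+$ whenever it is semisimple.

This leaves the radical algebras $L^1(\omega)$ as the natural test case. They are integral domains by Titchmarsh's convolution theorem. If $\omega$ is bounded near the origin, they have bounded approximate identities, and so their unitizations satisfy (i). Derivations from such an algebra \emph{into itself} are continuous, by the method of Jewell and Sinclair \cite{jewellsinclair}. Derivations into modules were studied by Bade and Dales in \cite{badedales2}; see \cite[Chapter 5]{dales2000} for the general background. To the best of our knowledge, it has not been decided for any radical weight whether all of these derivations are continuous.

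We shall prove that they are, for every radical weight bounded near the origin, and also in several variables (Theorem \ref{convolution}). Hence condition (ii) is not necessary. This follows from a theorem on Banach algebras generated by finitely many elements with thin spectra and a mild resolvent bound (Theorem \ref{main}), which also applies to algebras generated by compact accretive operators.

Pham's theorem reduces Theorem \ref{main} to the case where the continuity ideal is prime, and his relative compactness shows that only finitely many spectral points are involved. The prime case needs a new argument. It rests on a boundedness property of arbitrary derivations (Proposition \ref{bounded}), obtained by combining Baire's theorem with infinite products of the kind used by Cohen \cite{cohen}. We also borrow the device by which Erd\H{o}s \cite{erdos} wrote each real number as a sum of two Liouville numbers.

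\begin{remark}
All our results are theorems of ZFC. They have no counterpart for homomorphisms: under the Continuum Hypothesis, every infinite-dimensional, separable, commutative Banach algebra is the domain of a discontinuous homomorphism \cite{esterle}.
\end{remark}

\section{Preliminary definitions and notations}

All algebras are complex and commutative. Identities have norm $1$, and the norm of a bimodule is chosen so that $\norm{a\cdot x}$ and $\norm{x\cdot a}$ are at most $\norm{a}\norm{x}$. For an ideal $I$ in $A$ and $a\in A$, we write
\[
 \quot{I}{a}=\set{b\in A:\ ab\in I},\qquad
 \sqrt I=\set{b\in A:\ b^n\in I\ \textrm{for some}\ n\in\N}.
\]
Prime ideals are proper, and the intersection of an empty family of ideals is $A$.

Suppose that $A$ is unital and that $D:A\to E$ is a derivation. Then
\[
 Da=1\cdot Da\cdot1+a\cdot D1+D1\cdot a,
\]
and $a\mapsto1\cdot Da\cdot1$ is a derivation into the unital bimodule $1\cdot E\cdot1$. So, in questions of continuity, \emph{we may and shall take bimodules over unital algebras to be unital}. Then $D1=0$, and $D(b^{-1})=-b^{-1}\cdot Db\cdot b^{-1}$ for invertible $b$.

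The \emph{separating space} $\sep(D)$ consists of the limits of the convergent sequences $(Da_n)$ with $a_n\to0$. For a bounded operator $R$ on $E$, the map $R\circ D$ is continuous if and only if $R\,\sep(D)=\set0$; see \cite[\S1]{sinclair}.

We shall use Cohen's factorization theorem in the following form (see \cite[\S2.9]{dales2000}): if a Banach algebra $J$ has a bounded approximate identity, then each null sequence in $J$ can be written as $(ay_n)$, where $a\in J$ and $(y_n)$ is null in $J$.

Let $v$ be an element of a unital Banach algebra $A$. If a circle $\Gamma$ misses the spectrum $\sigma(v)$, then $e_\Gamma$ denotes the Riesz idempotent of the part of $\sigma(v)$ inside $\Gamma$, so that
\begin{equation}\label{cauchy}
 v^ke_\Gamma=\frac1{2\pi i}\int_\Gamma\lambda^k(\lambda-v)^{-1}\,d\lambda\qquad(k\ge0).
\end{equation}
Suppose that $\sigma(v)$ has \emph{zero length}, meaning zero one-dimensional Hausdorff measure; for example, it could be countable. Then almost every circle with a given centre misses $\sigma(v)$. Moreover $\C\setminus\sigma(v)$ is connected, and so the resolvent of $v$ takes its values in the closed unital subalgebra generated by $v$.

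\begin{definition}
The element $v$ is \emph{tame} if $\sigma(v)$ has zero length and each $\lambda\in\sigma(v)$ either is a pole of the resolvent of $v$ or satisfies
\begin{equation}\label{resolvent}
 \liminf_{\mu\to\lambda,\ \mu\notin\sigma(v)}|\mu-\lambda|\,\norm{(v-\mu)^{-1}}<\infty .
\end{equation}
\end{definition}

A tame element remains tame in each closed unital subalgebra that contains it.

\begin{lemma}\label{bai}
Let $v$ be tame, and let $\lambda\in\sigma(v)$. Then there are $m\in\N$ and a bounded sequence $(\varphi_k)$ in $(v-\lambda)^mA$ such that $\varphi_k(v-\lambda)^m\to(v-\lambda)^m$.
\end{lemma}

\begin{proof}
If $\lambda$ is a pole of order $m$ with Riesz idempotent $e$, then $(v-\lambda)^mA=(1-e)A$, and we take $\varphi_k=1-e$. Otherwise take $m=1$, choose $\mu_k\to\lambda$ witnessing \eqref{resolvent}, and set
\[
 \varphi_k=(v-\lambda)(v-\mu_k)^{-1}=1+(\mu_k-\lambda)(v-\mu_k)^{-1}.
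\]
This sequence is bounded, and $(\varphi_k-1)(v-\lambda)=(\mu_k-\lambda)\varphi_k\to0$.
\end{proof}

\section{Continuity ideals of derivations and their prime ideals}

The following notions, and the theorem after them, are taken from \cite[\S\S3--4]{pham}. The first assertion of the theorem develops Sinclair's prime kernel theorem.

\begin{definition}
An ideal $I$ in $A$ is an \emph{abstract continuity ideal} if the chain $(\quot{I}{a_1\cdots a_n})_{n}$ is eventually constant for every sequence $(a_n)$ in $A$. A sequence of prime ideals is \emph{pseudo-finite} if an element lying in one of its terms lies in all but finitely many of them. A family of prime ideals is \emph{relatively compact} if each sequence in it has a pseudo-finite subsequence.
\end{definition}

\begin{theorem}[Pham]\label{phamtheorem}
Let $I$ be an abstract continuity ideal in a commutative algebra $A$, and let $\primes$ consist of the minimal members of the set of prime ideals having the form $\quot Ia$ with $a\in A$. Then $\sqrt I=\bigcap\primes$, and $\primes$ is relatively compact.\qed
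\end{theorem}

\begin{lemma}\label{ideal}
Let $D:A\to E$ be a derivation from a commutative Banach algebra.
\begin{enumerate}
\item[(i)] $\cont(D)$ is a closed abstract continuity ideal.
\item[(ii)] For $a\in A$, the map $a\cdot D:b\mapsto a\cdot Db$ is a derivation whose continuity ideal is $\quot{\cont(D)}{a}$.
\item[(iii)] $D$ is continuous on each closed ideal $J\subset\cont(D)$ which has a bounded approximate identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ideal $\cont(D)$ is the left annihilator of $\sep(D)$, and so it is closed. Let $(a_n)$ be a sequence in $A$. Each map $b\mapsto D(a_nb)-a_n\cdot Db=Da_n\cdot b$ is continuous. Hence the stability lemma \cite[1.6]{sinclair} shows that the closures of the spaces $a_1\cdots a_n\cdot\sep(D)$ are eventually equal. Their left annihilators are the ideals $\quot{\cont(D)}{a_1\cdots a_n}$.

(ii) This is immediate, since $A$ is commutative.

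(iii) Write a null sequence in $J$ as $(ay_n)$, with $a\in J$ and $y_n\to0$. Then $D(ay_n)=a\cdot Dy_n+Da\cdot y_n\to0$.
\end{proof}

\begin{lemma}\label{point}
Let $P$ be a closed prime ideal in a unital Banach algebra $A$, and let $v\in A$ have spectrum of zero length. Then there exists $\lambda\in\sigma(v)$ such that $1-e_\Gamma\in P$ for every circle $\Gamma$ which has centre $\lambda$ and misses $\sigma(v)$.
\end{lemma}

\begin{proof}
Take $\lambda$ in the spectrum of $v+P$ in $A/P$. For $\Gamma$ as stated, $e_\Gamma+P$ is the corresponding Riesz idempotent of $v+P$, and so it is non-zero. The only non-zero idempotent of the integral domain $A/P$ is the identity.
\end{proof}

\section{A boundedness property of derivations}

In this section, $A$ is a unital commutative Banach algebra, $I$ is a closed ideal in $A$, and $D:A\to E$ is an arbitrary derivation.

In the next proposition, the elements $\beta_n^{-1}\iota(z_n)$ tend to $0$, so the conclusion would be obvious if $D$ were continuous. However, $\norm{\beta_n^{-1}}$ may grow arbitrarily fast, and so the continuity of $D\circ\iota$ gives no direct estimate.

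\begin{proposition}\label{bounded}
Let $(\beta_n)$ be a bounded sequence of invertible elements of $A$ such that:
\begin{enumerate}
\item[(a)] $\beta_n-\gamma_n\in I$ for some $\gamma_n\in\C$ with $|\gamma_n|\le1/2$;
\item[(b)] $\beta_nx\to x$ for each $x\in I$.
\end{enumerate}
Let $W$ be a separable Banach space, and let $\iota:W\to I$ be a bounded linear map such that $D\circ\iota$ is continuous. Suppose that $z_n\to0$ in $W$ and that $\beta_n^{-2}\iota(z_n)\to0$. Then
\[
 \liminf_{n\to\infty}\frac{\norm{D(\beta_n^{-1}\iota(z_n))}}{1+\norm{D\beta_n}}<\infty .
\]
\end{proposition}

\begin{proof}
Fix a sequence $(a_k)$ in $W$ which enters each non-empty open set infinitely often, and set $K=\sup_n\norm{\beta_n-1}$. For a finite set $F\subset\N$, write $\beta_F=\prod_{n\in F}\beta_n$ and $\gamma_F=\prod_{n\in F}\gamma_n$. Then $\beta_F-\gamma_F\in I$ and $|\gamma_F|\le2^{-|F|}$.

\emph{Step 1: A subsequence.} We choose inductively a subsequence of $(\beta_n,z_n)$, which we relabel as $(\beta_k,z_k)$, together with elements $w_k\in I$. Set $w_0=0$. Suppose that the first $k-1$ terms and $w_{k-1}$ have been chosen, and set
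\[
 \varepsilon_k=2^{-k}\prod_{j<k}\big(1+\norm{\beta_j^{-2}}\big)^{-1}.
\]
By the hypotheses, any sufficiently late term of the original sequence, taken as the $k$th term, satisfies
\begin{align}
 \norm{(\beta_k-1)(\beta_F-\gamma_F)}&\le2^{-k}\qquad(F\subset\set{1,\ldots,k-1}),\label{c1}\\
 \norm{(\beta_k^{-2}-1)\iota(z_k)}&<\varepsilon_k/2,\label{c2}\\
 \norm{(\beta_k^2-1)(w_{k-1}-\iota(a_k))}&<\varepsilon_k/4.\label{c3}
\end{align}
Choose such a term, and set $w_k=\iota(a_k)+\beta_k^2(w_{k-1}-\iota(a_k))$.

The element in \eqref{c3} is equal both to $w_k-w_{k-1}$ and to $(1-\beta_k^{-2})(w_k-\iota(a_k))$. So $(w_k)$ converges to some $w\in I$. For $j>k$ we have $(1+\norm{\beta_k^{-2}})\varepsilon_j\le2^{k-j}\varepsilon_k$, whence $\norm{(\beta_k^{-2}-1)(w-w_k)}\le\varepsilon_k/4$. Therefore
\[
 \norm{(\beta_k^{-2}-1)(w-\iota(a_k))}<\varepsilon_k/2 .
\]
Together with \eqref{c2}, this shows that the open set
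\[
 U_k=\set{a\in W:\ \norm{(\beta_k^{-2}-1)(w-\iota(a))}<\varepsilon_k}
\]
contains both $a_k$ and $a_k+z_k$.

\emph{Step 2: Infinite products.} By \eqref{c1}, we have
\[
 \norm{\beta_{F\cup\set k}-\beta_F}\le2^{-|F|}K+2^{-k}\qquad(F\subset\set{1,\ldots,k-1}).
\]
Hence, for \emph{every} $N\subset\N$, the limit $\beta_N=\lim_k\beta_{N\cap[1,k]}$ exists, and its norm is at most $L=2K+2$. Clearly $\beta_N=\beta_k\beta_{N\setminus\set k}$ for $k\in N$.

\emph{Step 3: For each $a\in W$, there exists $m\in\N$ such that}
\begin{equation}\label{pointwise}
 \norm{D\big(\beta_k^{-1}(w-\iota(a))\big)}\le m\,(1+\norm{D\beta_k})\quad\textrm{whenever}\ a\in U_k .
\end{equation}
Indeed, set $p=w-\iota(a)$, $N=\set{k:\ a\in U_k}$, and $c_k=\beta_{N\cap[1,k]}^{-2}\,p$, with $c_0=p$. If $k\notin N$, then $c_k=c_{k-1}$. If $k\in N$, then
\[
 \norm{c_k-c_{k-1}}\le\norm{\beta_{N\cap[1,k-1]}^{-2}}\,\norm{(\beta_k^{-2}-1)p}\le2^{-k}.
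\]
So $(c_k)$ has a limit $c$, and $p=s^2c$, where $s=\beta_N$.

Let $k\in N$, and set $t=\beta_{N\setminus\set k}$. Then $s=t\beta_k$, and so $Dt\cdot\beta_k=Ds-t\cdot D\beta_k$. Since $\beta_k^{-1}p=t(sc)$, we obtain
\[
 D(\beta_k^{-1}p)=t\cdot D(sc)+Dt\cdot sc=t\cdot D(sc)+(Ds-t\cdot D\beta_k)\cdot tc .
\]
Here $s$ and $c$ do not depend on $k$, and $\norm t\le L$. This gives \eqref{pointwise}.

\emph{Step 4: The category argument.} Let $W_m$ be the set of those $a\in W$ which satisfy \eqref{pointwise}. For each $k$, the set $U_k$ is open, and the map
\[
 a\mapsto D\big(\beta_k^{-1}(w-\iota(a))\big)=D(\beta_k^{-1})\cdot(w-\iota(a))+\beta_k^{-1}\cdot\big(Dw-D(\iota(a))\big)
\]
is continuous. So $W_m$ is closed. By Step 3 and Baire's theorem, some $W_m$ contains an open ball. Since $z_k\to0$, this ball contains both $a_k$ and $a_k+z_k$ for infinitely many $k$. Both points belong to $U_k$, so \eqref{pointwise} applies to each of them. Subtracting, we find that
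\[
 \norm{D(\beta_k^{-1}\iota(z_k))}\le2m\,(1+\norm{D\beta_k})
\]
for infinitely many $k$.
\end{proof}

\section{The main results}

The next proposition deals with a single prime ideal. The hypothesis on the idempotents is the one supplied by Lemma \ref{point}.

\begin{proposition}\label{local}
Let $A$ be a unital commutative Banach algebra, let $B$ be a closed unital subalgebra, and let $v\in A$ be such that $B[v]$ is dense in $A$. Suppose that $\sigma(v)$ has zero length and that \eqref{resolvent} holds with $\lambda=0$. Let $D:A\to E$ be a derivation such that:
\begin{enumerate}
\item[(a)] $D$ is continuous on $B$;
\item[(b)] $1-e_\Gamma\in\cont(D)$ for every circle $\Gamma$ which has centre $0$ and misses $\sigma(v)$.
\end{enumerate}
Then $v^5\in\cont(D)$.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a null sequence in $A$. It suffices to prove that $(v^5\cdot Dx_n)$ is bounded.

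Fix $M$ such that there are arbitrarily small non-zero $\mu\notin\sigma(v)$ with
\begin{equation}\label{admissible}
 |\mu|\,\norm{(v-\mu)^{-1}}\le M .
\end{equation}
For $h\in B[X]$ and $\lambda\in\C$, define $h^{[\lambda]}\in B[X]$ by
\[
 h(X)=h(\lambda)+h'(\lambda)(X-\lambda)+(X-\lambda)^2h^{[\lambda]}(X).
\]

\emph{Step 1: Splitting the sequence into two lacunary parts.} Set $\eta_1=1$ and $p_{n,0}=0$ $(n\in\N)$. Given $\eta_k>0$, we make the following choices in turn.

First, choose $p_{n,k}\in B[X]$ with $\norm{x_n-p_{n,k}(v)}\le\eta_k$. Since $x_n\to0$, we can take $p_{n,k}=0$ for all but finitely many $n$. Set
\[
 y_{n,k}=p_{n,k}-p_{n,k-1},\qquad
 h_{n,k}=\sum_{1\le j\le k,\ j\equiv k\ (\mathrm{mod}\ 2)}y_{n,j}.
\]
Only finitely many of the polynomials $h_{n,k}$ $(n\in\N)$ are non-zero. So there exists $K_k\ge k$ such that
\begin{equation}\label{heads}
 \norm{h_{n,k}(\lambda)},\ \norm{h_{n,k}'(\lambda)},\ \norm{h_{n,k}^{[\lambda]}(v)}\le K_k\qquad(n\in\N,\ |\lambda|\le1).
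\end{equation}

Next, choose $\mu_k$ satisfying \eqref{admissible} with $0<|\mu_k|\le1/K_k$. Choose $r_k$ between $|\mu_k|/4$ and $|\mu_k|/2$ so that the circle $\Gamma_k=\set{\lambda:\ |\lambda|=r_k}$ misses $\sigma(v)$. Define invertible elements
\[
 \beta_{k,\lambda}=(v-\lambda)(v-\mu_k)^{-1}\qquad(\lambda\in\Gamma_k).
\]

Finally, choose $0<\eta_{k+1}\le\eta_k/2$ such that
\begin{equation}\label{eta}
 \eta_{k+1}\norm{\beta_{k,\lambda}^{-2}}\le1\qquad(\lambda\in\Gamma_k).
\end{equation}

For $k\ge2$ we have $\norm{y_{n,k}(v)}\le2\eta_{k-1}$. Hence $x_n=u_n+\widetilde u_n$, where
\[
 u_n=\sum_{k\ \mathrm{even}}y_{n,k}(v),\qquad\widetilde u_n=\sum_{k\ \mathrm{odd}}y_{n,k}(v),
\]
and both of these sequences are bounded. For even $k$, the first term of $u_n$ omitted from $h_{n,k}(v)$ has index $k+2$, and so
\begin{equation}\label{tails}
 \norm{u_n-h_{n,k}(v)}\le4\eta_{k+1}\qquad(n\in\N).
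\end{equation}
The same estimate holds for $\widetilde u_n$ when $k$ is odd. We shall show that $(v^5\cdot Du_n)$ is bounded; the argument for $(\widetilde u_n)$ is identical. \emph{From now on, $k$ is even.}

\emph{Step 2: The elements $\beta_{k,\lambda}$.} Let $I$ be the closure of $vA$. For $\lambda\in\Gamma_k$, we have
\[
 \beta_{k,\lambda}=1+(\mu_k-\lambda)(v-\mu_k)^{-1}
 =\frac{\lambda}{\mu_k}+\Big(1-\frac\lambda{\mu_k}\Big)v(v-\mu_k)^{-1}.
\]
By the first expression and \eqref{admissible}, these elements are uniformly bounded. By the second, they satisfy condition (a) of Proposition \ref{bounded}. Also,
\[
 (\beta_{k,\lambda}-1)v=(\mu_k-\lambda)\big(1+\mu_k(v-\mu_k)^{-1}\big)\to0
\]
as $k\to\infty$, uniformly in $\lambda\in\Gamma_k$. So condition (b) of that proposition holds along each sequence of pairs $(k,\lambda)$ with $k\to\infty$. Lastly,
\begin{equation}\label{dbeta}
 \norm{D\beta_{k,\lambda}}=|\mu_k-\lambda|\,\norm{(v-\mu_k)^{-1}\cdot Dv\cdot(v-\mu_k)^{-1}}=O(r_k^{-1}).
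\end{equation}

\emph{Step 3: An estimate on the circles.} For $\xi=(\xi_n)\in\ell^1$, set
\[
 u=\sum_n\xi_nu_n,\qquad h_k=\sum_n\xi_nh_{n,k},\qquad
 q_{k,\lambda}=v\big(u-h_k(\lambda)-h_k'(\lambda)(v-\lambda)\big).
\]
These all depend linearly on $\xi$. In this step $\xi$ is fixed. The $O$-estimates refer to $k\to\infty$; they are uniform in $\lambda\in\Gamma_k$, but may depend on $\xi$. We \emph{claim} that
\begin{equation}\label{circle}
 \norm{D(\beta_{k,\lambda}^{-1}q_{k,\lambda})}=O(r_k^{-3}).
\end{equation}

Let $B_0\subset B$ be the closed linear span of the coefficients of all the polynomials $p_{n,j}$. Then $W=\C\oplus B_0\oplus B_0$ is a separable Banach space. Define
\[
 \iota:W\to I,\qquad\iota(t,b,b')=v(tu+b+b'v).
\]
By (a) and the derivation identity, $D\circ\iota$ is continuous. We have $q_{k,\lambda}=\iota(z_{k,\lambda})$, where
\[
 z_{k,\lambda}=\big(1,\ \lambda h_k'(\lambda)-h_k(\lambda),\ -h_k'(\lambda)\big).
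\]
Since $K_k\le r_k^{-1}$, \eqref{heads} gives $\norm{z_{k,\lambda}}=O(r_k^{-1})$. Moreover,
\[
 \beta_{k,\lambda}^{-2}q_{k,\lambda}=v(v-\mu_k)^2h_k^{[\lambda]}(v)+v\beta_{k,\lambda}^{-2}\big(u-h_k(v)\big),
\]
which is $O(r_k^{-1})$ by \eqref{heads}, \eqref{eta} and \eqref{tails}. Thus both $r_k^2z_{k,\lambda}$ and $\beta_{k,\lambda}^{-2}\iota(r_k^2z_{k,\lambda})$ tend to $0$.

If \eqref{circle} failed, then, by \eqref{dbeta}, there would be a sequence of pairs $(k,\lambda)$, with $k\to\infty$ and $\lambda\in\Gamma_k$, along which
\[
 \frac{\norm{D\big(\beta_{k,\lambda}^{-1}\iota(r_k^2z_{k,\lambda})\big)}}{1+\norm{D\beta_{k,\lambda}}}\to\infty .
\]
This contradicts Proposition \ref{bounded}, and so the claim holds.

\emph{Step 4: Integration.} The derivation identity gives
\begin{equation}\label{expand}
 D(\beta_{k,\lambda}^{-1}q_{k,\lambda})=\beta_{k,\lambda}^{-1}v\cdot Du+T_{k,\lambda}\xi,
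\end{equation}
where
\[
 T_{k,\lambda}\xi=D(\beta_{k,\lambda}^{-1})\cdot q_{k,\lambda}
 +\beta_{k,\lambda}^{-1}\cdot\Big(Dv\cdot u-D\big(vh_k(\lambda)+vh_k'(\lambda)(v-\lambda)\big)\Big).
\]
For fixed $k$, the argument of $D$ in the last term stays in a finite-dimensional subspace of $A$, independent of $\xi$ and $\lambda$. Also,
\[
 D(\beta_{k,\lambda}^{-1})=-(\mu_k-\lambda)\,\beta_{k,\lambda}^{-1}\cdot D\big((v-\mu_k)^{-1}\big)\cdot\beta_{k,\lambda}^{-1}.
\]
It follows that $T_{k,\lambda}:\ell^1\to E$ is a bounded linear map which depends continuously on $\lambda\in\Gamma_k$.

We have $\beta_{k,\lambda}^{-1}=1+(\mu_k-\lambda)(\lambda-v)^{-1}$, and $\mu_k$ lies outside $\Gamma_k$. So \eqref{cauchy} shows that
\[
 v^4e_{\Gamma_k}=\frac1{2\pi i}\int_{\Gamma_k}\frac{\lambda^4}{\mu_k-\lambda}\,\beta_{k,\lambda}^{-1}\,d\lambda .
\]
Define
\[
 S_k\xi=v^5(1-e_{\Gamma_k})\cdot Du-\frac1{2\pi i}\int_{\Gamma_k}\frac{\lambda^4}{\mu_k-\lambda}\,T_{k,\lambda}\xi\,d\lambda .
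\]
By (b), each $S_k:\ell^1\to E$ is a bounded linear map. By \eqref{expand},
\[
 v^5\cdot Du-S_k\xi=\frac1{2\pi i}\int_{\Gamma_k}\frac{\lambda^4}{\mu_k-\lambda}\,D(\beta_{k,\lambda}^{-1}q_{k,\lambda})\,d\lambda .
\]
Since $|\mu_k-\lambda|\ge r_k$, \eqref{circle} shows that the right-hand side is $O(r_k)$. Thus the map $\xi\mapsto v^5\cdot Du$ is the pointwise limit of the operators $S_k$, and so it is bounded, by the Banach--Steinhaus theorem. On taking the unit vectors of $\ell^1$, we see that $(v^5\cdot Du_n)$ is bounded.
\end{proof}

We can now combine the local result with Theorem \ref{phamtheorem}.

\begin{theorem}\label{main}
Let $A$ be a unital commutative Banach algebra in which the polynomials in finitely many tame elements $v_1,\ldots,v_n$ are dense. Then every derivation from $A$ into a Banach $A$-bimodule is continuous.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $D:A\to E$ be a derivation. By Lemma \ref{ideal}(i) and Theorem \ref{phamtheorem}, we have $\sqrt{\cont(D)}=\bigcap\primes$, where $\primes$ is a relatively compact family of prime ideals of the form $\quot{\cont(D)}{a}$. These ideals are closed.

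Fix $i$, set $v=v_i$, and let $B$ be the closed unital subalgebra generated by the other $v_j$. By the inductive hypothesis, $D$ is continuous on $B$.

\emph{Claim 1: Each $P\in\primes$ contains $v-\lambda_P$ for some $\lambda_P\in\sigma(v)$.} Take $\lambda_P=\lambda$ as in Lemma \ref{point}. If $\lambda$ is a pole of order $m$, then $(v-\lambda)^me_\Gamma=0$ for a small circle $\Gamma$ about $\lambda$. Since $1-e_\Gamma\in P$, it follows that $(v-\lambda)^m\in P$. Otherwise \eqref{resolvent} holds. Write $P=\quot{\cont(D)}{a}$. The derivation $a\cdot D$ is continuous on $B$, and its continuity ideal is $P$. Proposition \ref{local}, applied to $a\cdot D$ and $v-\lambda$, shows that $(v-\lambda)^5\in P$. In either case $v-\lambda\in P$, because $P$ is prime.

\emph{Claim 2: The set $\Lambda_i=\set{\lambda_P:\ P\in\primes}$ is finite.} If not, relative compactness gives a pseudo-finite sequence $(P_j)$ in $\primes$ for which the numbers $\lambda_{P_j}$ are distinct. For large $j$, the ideal $P_j$ then contains both $v-\lambda_{P_1}$ and $v-\lambda_{P_j}$. So it contains a non-zero scalar, which is impossible.

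For each $i$, set $q_i=\prod_{\lambda\in\Lambda_i}(v_i-\lambda)^{m(i,\lambda)}$, with the exponents given by Lemma \ref{bai}. Then $q_i\in\bigcap\primes$, and so there exists $N\in\N$ with $q_i^N\in\cont(D)$ for all $i$. Multiplying the sequences from Lemma \ref{bai}, we obtain bounded sequences $(f_{i,k})_k$ in $q_iA$ with $f_{i,k}q_i\to q_i$.

Let $J$ be the closed ideal generated by $q_1,\ldots,q_n$. The elements
\[
 g_k=1-\prod_{i=1}^n\big(1-f_{i,k}^N\big)
\]
belong to $J\cap\cont(D)$ and form a bounded approximate identity for $J$. Since $\cont(D)$ is a closed ideal, $J\subset\cont(D)$. By Lemma \ref{ideal}(iii), $D$ is continuous on $J$. Finally, $A/J$ is generated by finitely many algebraic elements, and so $J$ has finite codimension. Hence $D$ is continuous.
\end{proof}

\begin{corollary}\label{ideals}
Let $A$ be as in Theorem \ref{main}, and let $J$ be a closed ideal in $A$ with a bounded approximate identity. Then every derivation from $J$ into a Banach $J$-bimodule is continuous.
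\end{corollary}

\begin{proof}
Let $D:J\to E$ be a derivation. The space $F$ of bounded bilinear maps $J\times J\to E$ is a Banach $A$-bimodule for the operations
\[
 (c\cdot T)(a,b)=T(ac,b),\qquad(T\cdot c)(a,b)=T(a,cb).
\]
For $c\in A$ and $a,b\in J$, set
\[
 T_c(a,b)=a\cdot D(cb)-ac\cdot Db=D(ac)\cdot b-Da\cdot cb .
\]
The two expressions show that $T_c$ is separately continuous, and so $T_c\in F$. The first expression shows that $T_{cd}=T_c\cdot d+c\cdot T_d$. By Theorem \ref{main}, the derivation $c\mapsto T_c$ is continuous. For $c\in J$, we have $T_c(a,b)=a\cdot Dc\cdot b$.

By Cohen's theorem, applied twice, a null sequence in $J$ has the form $(ay_nb)$, where $a,b\in J$ and $y_n\to0$ in $J$. Then
\[
 D(ay_nb)=Da\cdot y_nb+T_{y_n}(a,b)+ay_n\cdot Db\to0. \qedhere
\]
\end{proof}

\section{Examples of convolution algebras and operator algebras}

By a \emph{weight} on $(\R^+)^n$ we mean a bounded Borel function $\omega$ with values in $(0,\infty)$ such that $\omega(0)=1$ and $\omega(s+t)\le\omega(s)\omega(t)$. It is \emph{radical} if $\omega(t)^{1/|t|}\to0$ as $|t|\to\infty$. For radical weights, boundedness follows from boundedness near the origin. Examples on $\R^+$ are $\exp(-t^\gamma)$ for $\gamma>1$, but we assume no regularity and no rate of decay.

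Let $M(\omega)$ be the convolution algebra of measures $\nu$ with $\int\omega\,d|\nu|<\infty$. The absolutely continuous measures form the closed ideal $L^1(\omega)$.

\begin{theorem}\label{convolution}
Let $\omega$ be a radical weight on $(\R^+)^n$. Then every derivation from $L^1(\omega)$ into a Banach $L^1(\omega)$-bimodule is continuous.
\end{theorem}

\begin{proof}
Let $v_i\in M(\omega)$ be the measure $e^{-s}\,ds$ on the $i$th coordinate axis, and let $A$ be the closed unital subalgebra generated by $v_1,\ldots,v_n$.

The power $v_i^k$ has density $s^{k-1}e^{-s}/(k-1)!$ on that axis. For each $R>0$, there is a constant $C_R$ with $\omega(t)\le C_Re^{-R|t|}$, and so $\norm{v_i^k}\le C_RR^{-k}$. Thus $\sigma(v_i)=\set0$.

For $\tau>0$, let $\varphi_{i,\tau}$ be the measure $\tau^{-1}e^{-(1+1/\tau)s}\,ds$ on the same axis. Then $\norm{\varphi_{i,\tau}}\le\sup\omega$, and a direct integration gives $\varphi_{i,\tau}v_i=v_i-\tau\varphi_{i,\tau}$. Hence
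\[
 \varphi_{i,\tau}=v_i(v_i+\tau)^{-1},\qquad\tau(v_i+\tau)^{-1}=1-\varphi_{i,\tau}.
\]
So $v_i$ is tame.

The monomials $v_1^{k_1}\cdots v_n^{k_n}$ with all $k_i\ge1$ span a dense subspace of $L^1(\omega)$. Indeed, a continuous functional on $L^1(\omega)$ is given by a bounded function $g$. If it annihilates these monomials, then the Laplace transform of $g$ vanishes at $(1,\ldots,1)$ together with all its derivatives, and so $g=0$.

Thus $L^1(\omega)$ is the closed ideal of $A$ generated by $v_1\cdots v_n$. The products $\varphi_{1,\tau}\cdots\varphi_{n,\tau}$ form a bounded approximate identity for it as $\tau\to0$. The result follows from Corollary \ref{ideals}.
\end{proof}

\begin{corollary}
There is an infinite-dimensional, separable, unital, commutative Banach algebra which is an integral domain, and from which every derivation into a Banach bimodule is continuous. In particular, condition {\rm(ii)} of Theorem \ref{bc} is not necessary.
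\end{corollary}

\begin{proof}
Take the unitization of $L^1(\omega)$, where $\omega$ is a radical weight on $\R^+$. Its zero ideal is closed and prime, but not maximal.
\end{proof}

On the half-line, we now have a complete answer.

\begin{corollary}
Let $\omega$ be a weight on $\R^+$. Then all derivations from $L^1(\omega)$ into Banach bimodules are continuous if and only if $\omega$ is radical.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{convolution}. Suppose that $\omega$ is not radical. Then $\omega(t)\ge e^{-ct}$ for some $c\ge0$. Fix $z_0>c$, and expand Laplace transforms at $z_0$ in the local coordinate $X=(z+1)^{-1}-(z_0+1)^{-1}$. This identifies the unitization of $L^1(\omega)$ with a subalgebra of $\C[[X]]$ which contains the polynomials and has continuous coefficient functionals. Every such Banach algebra of power series admits a discontinuous derivation \cite{badedales1}. The restriction of this derivation to $L^1(\omega)$ is also discontinuous.
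\end{proof}

In our last example, the generators may have infinite spectra.

\begin{corollary}
Let $T_1,\ldots,T_n$ be commuting compact operators on a Hilbert space, each with positive semidefinite real part. Then every derivation from the norm-closed unital algebra that they generate into a Banach bimodule is continuous.
\end{corollary}

\begin{proof}
The spectrum of $T_i$ is countable, its non-zero points are poles of the resolvent, and $\norm{(T_i+\tau)^{-1}}\le1/\tau$ for $\tau>0$. So each $T_i$ is tame, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Proposition \ref{bounded} relies on bounded approximate identities, and we make no claim about weights that are unbounded near the origin. Nor do we determine, for a general commutative Banach algebra, exactly which closed prime ideals are continuity ideals of derivations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{badecurtis}
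W.~G. Bade and P.~C. Curtis, Jr., \emph{Prime ideals and automatic continuity problems for Banach algebras}, J. Funct. Anal. \textbf{29} (1978), 88--103.

\bibitem{badedales1}
W.~G. Bade and H.~G. Dales, \emph{Discontinuous derivations from algebras of power series}, Proc. London Math. Soc. (3) \textbf{59} (1989), 133--152.

\bibitem{badedales2}
W.~G. Bade and H.~G. Dales, \emph{Continuity of derivations from radical convolution algebras}, Studia Math. \textbf{95} (1989), 59--91.

\bibitem{cohen}
P.~J. Cohen, \emph{Factorization in group algebras}, Duke Math. J. \textbf{26} (1959), 199--205.

\bibitem{dales1973}
H.~G. Dales, \emph{The uniqueness of the functional calculus}, Proc. London Math. Soc. (3) \textbf{27} (1973), 638--648.

\bibitem{dales2000}
H.~G. Dales, \emph{Banach algebras and automatic continuity}, London Math. Soc. Monographs, vol.~24, Clarendon Press, Oxford, 2000.

\bibitem{erdos}
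P.~Erd\H{o}s, \emph{Representations of real numbers as sums and products of Liouville numbers}, Michigan Math. J. \textbf{9} (1962), 59--60.

\bibitem{esterle}
J.~Esterle, \emph{Homomorphismes discontinus des alg\`ebres de Banach commutatives s\'eparables}, Studia Math. \textbf{66} (1979), 119--141.

\bibitem{jewellsinclair}
N.~P. Jewell and A.~M. Sinclair, \emph{Epimorphisms and derivations on $L^1(0,1)$ are continuous}, Bull. London Math. Soc. \textbf{8} (1976), 135--139.

\bibitem{pham}
H.~L. Pham, \emph{The kernels and continuity ideals of homomorphisms from $C_0(\Omega)$}, arXiv:0801.0313.

\bibitem{sinclair}
A.~M. Sinclair, \emph{Automatic continuity of linear operators}, London Math. Soc. Lecture Note Series, vol.~21, Cambridge University Press, 1976.

\end{thebibliography}

\end{document}
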